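\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\und}{und}
\DeclareMathOperator{\lnd}{lnd}
\DeclareMathOperator{\uni}{uni}
\DeclareMathOperator{\lni}{lni}
\DeclareMathOperator{\se}{se}
\DeclareMathOperator{\scop}{sc}
\newcommand{\Lone}{\mathscr{L}_1}

\begin{document}

\title[Arithmetic Mean Ideals and Soft Operations]{Short Proofs for Arithmetic Mean Ideals and Soft Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaftal and Weiss proved that the arithmetic mean (am) closure of operator ideals is additive, characterized the am-interior, and established commutation relations between the am operations and the soft interior and soft cover. They did the same for the arithmetic mean at infinity. This article gives short, self-contained proofs of these theorems. Additivity is obtained by splitting the set of indices, without substochastic matrices or compactness. The commutation relations, with their equality conditions, are obtained for both means together by truncating sequences.
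\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Calkin's correspondence \cite{Cal} turns questions about two-sided ideals of $B(H)$ into questions about sequences decreasing to zero. Dykema, Figiel, Weiss and Wodzicki \cite{DFWW} showed that commutator spaces are governed by the arithmetic means of these sequences, and they attached to each ideal $I$ its arithmetic mean $I_a$, pre-arithmetic mean ${}_aI$, am-closure $I^-$ and am-interior $I^o$. In order to count the traces on an ideal, Kaftal and Weiss \cite{KWtr} used in addition the analogous operations at infinity (am-$\infty$), the soft interior $\se I$ and the soft cover $\scop I$.

The principal theorems of their paper \cite{KW} describe these operations on arbitrary ideals. They state that the two closures are additive, they characterize the two interiors, and they give the commutation relations of $\se$ and $\scop$ with the am and am-$\infty$ operations. We reprove all three groups in full generality. The proofs use only Calkin's correspondence and the definitions of the ideals involved. The results of \cite{KW} on special classes of ideals are not considered here.

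In Section~\ref{sec:2} we prove that $(I+J)^-=I^-+J^-$ (Theorem~\ref{thm:sum}). The proof in \cite{KW} rests on the theorem of Markus \cite{Mar} that majorization of infinite sequences is implemented by a substochastic matrix. Related tools are the decomposition theorem of Lorentz and Shimogaki \cite{LS} and $K$-divisibility (see \cite{BS86}). None of these is needed. An ideal does not detect a factor of $2$, so a sum of two means can be replaced by their maximum. It then suffices to sort the indices according to which of two inequalities holds.

In Section~\ref{sec:3} the same step proves the additivity of the am-$\infty$ closure (Theorem~\ref{thm:suminf}). One chain of inequalities replaces the finite dimensional induction and the $w^*$-compactness argument of \cite[Lemma 3.1 and Theorem 3.2]{KW}.

This way of sorting indices comes from the interpolation theory of the couple $(L_p,L_q)$, where a bound on initial sums is paired with a bound on tails; see Arazy and Cwikel \cite{AC}, Cadilhac \cite{Cad}, and Cadilhac, Sukochev and Zanin \cite{CSZ}. The two kinds of pieces that we use are also borrowed from that work: the value at the next good index for initial sums, and the restriction to the good indices for tails. Our observation is that, applied to two bounds of the same kind, they settle each additivity theorem in a few lines.

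Sections~\ref{sec:2} and~\ref{sec:3} also contain the characterizations of the interiors (Theorems~\ref{thm:int} and~\ref{thm:intinf}). For the arithmetic mean we keep the classical concave majorant \cite[Chapter 2, Proposition 5.10]{BS} employed in \cite{KW}, and include the argument. At infinity, an explicit series replaces the analysis of the corners of a convex minorant in \cite[Lemma 3.7]{KW}.

In Section~\ref{sec:4} we prove a truncation lemma (Lemma~\ref{lem:trunc}) that applies to both means and to the two envelopes describing the interiors. It takes the place of the separate constructions in \cite[Lemma 6.3, Theorems 6.9(iv) and 6.10(iii$'$)]{KW} and \cite[Lemma 4.19]{KWtr}. Its proof is a gliding hump argument; the truncation $\min(\xi,t)$ was used in this subject, for another purpose, in \cite[Section 3]{KWmaj}.

In Section~\ref{sec:5} we deduce the commutation relations (Theorems~\ref{thm:comm1} and~\ref{thm:comm2}), including those that \cite{KW} quotes from \cite{KWtr}. The use of the Stolz--Ces\`aro argument and the formal steps that compose two relations follow those papers.

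\section{Preliminaries and the Arithmetic Mean}\label{sec:2}

Throughout, $H$ is a separable infinite dimensional Hilbert space, and ideals are proper two-sided ideals of $B(H)$. We write $F$, $\Lone$ and $K(H)$ for the finite rank, trace class and compact operators. Every nonzero ideal contains $F$. Let $c_o^*$ be the cone of nonincreasing sequences tending to $0$, let $\ell_1^*=c_o^*\cap\ell_1$, and let $\omega=\langle 1/n\rangle$. Products, maxima and inequalities of sequences are pointwise.

By \cite{Cal}, an ideal $I$ is determined by its characteristic set $\Sigma(I)\subset c_o^*$: a compact operator lies in $I$ exactly when its sequence of $s$-numbers lies in $\Sigma(I)$. Characteristic sets are the hereditary subcones of $c_o^*$ that are invariant under the ampliation $(D_2\xi)_n=\xi_{\lceil n/2\rceil}$. The set $\Sigma(I+J)$ consists of the $\xi\in c_o^*$ with $\xi\le\rho+\eta$ for some $\rho\in\Sigma(I)$ and $\eta\in\Sigma(J)$. The ideal $(\omega)$ corresponds to the sequences that are $O(\omega)$.

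The arithmetic mean of $\xi\in c_o^*$ is $\xi_a=\langle\frac1n\sum_{j\le n}\xi_j\rangle\in c_o^*$. The ideals ${}_aI$, $I_a$, $I^-:={}_a(I_a)$ and $I^o:=({}_aI)_a$ of \cite{DFWW} have the characteristic sets
\begin{align*}
\Sigma({}_aI)&=\{\xi\in c_o^*\mid \xi_a\in\Sigma(I)\},\\
\Sigma(I_a)&=\{\xi\in c_o^*\mid \xi\le\eta_a\text{ for some }\eta\in\Sigma(I)\},\\
\Sigma(I^-)&=\{\xi\in c_o^*\mid \xi_a\le\eta_a\text{ for some }\eta\in\Sigma(I)\},\\
\Sigma(I^o)&=\{\xi\in c_o^*\mid \xi\le\eta_a\in\Sigma(I)\text{ for some }\eta\in c_o^*\}.
\end{align*}
One calls $I$ am-closed if $I=I^-$, and am-open if $I=I^o$.

\begin{theorem}[{\cite[Theorem 2.5]{KW}}]\label{thm:sum}
Any two ideals satisfy $(I+J)^-=I^-+J^-$. Hence $I+J$ is am-closed whenever $I$ and $J$ are.
\end{theorem}

\begin{proof}
The inclusion $\supset$ holds because the closure preserves inclusions. Let $\xi\in\Sigma((I+J)^-)$. Then $\xi_a\le\rho_a+\eta_a$ with $\rho\in\Sigma(I)$ and $\eta\in\Sigma(J)$, and after doubling $\rho$ and $\eta$ we have $\xi_a\le\max(\rho_a,\eta_a)$. Thus $\mathbb N=A\cup B$, where
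\[
A=\{m\mid(\xi_a)_m\le(\rho_a)_m\},\qquad B=\{m\mid(\xi_a)_m\le(\eta_a)_m\}.
\]
Put $\mu_n=\xi_m$, where $m$ is the least element of $A$ with $m\ge n$, and put $\mu_n=0$ if there is no such element. Then $\mu\in c_o^*$ and $\mu\le\xi$, with equality on $A$.

We claim that $\mu_a\le\rho_a$. If not, let $n$ be the first index with $\sum_{j\le n}\mu_j>\sum_{j\le n}\rho_j$. Then $\mu_n>\rho_n\ge0$, so the index $m$ above exists. On $[n,m]$ the sequence $\mu$ is constant and $\rho$ is nonincreasing, so $\mu_j>\rho_j$ there. Hence
\[
\sum_{j\le m}\rho_j<\sum_{j\le m}\mu_j\le\sum_{j\le m}\xi_j,
\]
which contradicts $m\in A$.

Thus $\mu\in\Sigma(I^-)$. In the same way, $B$ gives $\nu\in\Sigma(J^-)$ with $\nu=\xi$ on $B$. Since $\xi\le\mu+\nu$, we have $\xi\in\Sigma(I^-+J^-)$.
\end{proof}

To describe the interiors we use the monotone envelopes of \cite{DFWW}:
\begin{gather*}
(\und\phi)_n=\max_{i\le n}\phi_i,\qquad(\lnd\phi)_n=\inf_{i\ge n}\phi_i,\\
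(\uni\phi)_n=\sup_{i\ge n}\phi_i,\qquad(\lni\phi)_n=\min_{i\le n}\phi_i.
\end{gather*}
For $\xi\in c_o^*$ put $\hat\xi=\omega\und\frac{\xi}{\omega}$. Since $\hat\xi_n=\sup_i\xi_i\min(1,i/n)$ and $\hat\xi\le\xi_a$, we have $\xi\le\hat\xi\in c_o^*$.

\begin{theorem}[{\cite[Corollary 2.16 and Theorem 2.17]{KW}}]\label{thm:int}
If $I$ is an ideal and $\xi\in c_o^*$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\xi\in\Sigma(I^o)$.
\item[(ii)] $\hat\xi\in\Sigma(I)$.
\item[(iii)] $\xi\le\omega\lnd\frac{\zeta}{\omega}$ for some $\zeta\in\Sigma(I)$.
\end{enumerate}
Consequently, every intersection of am-open ideals is am-open.
\end{theorem}

\begin{proof}
The inequality in (iii) and the inequality $\hat\xi\le\zeta$ both say that $i\xi_i\le n\zeta_n$ for $i\le n$. So (ii) and (iii) are equivalent. If $\xi\le\eta_a$, then $\hat\xi\le\eta_a$ because $\eta_a/\omega$ is nondecreasing. So (i) implies (ii).

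Assume (ii) and put $\psi_n=\inf_k(k\hat\xi_k+n\xi_k)$ for $n\ge0$. As an infimum of nonnegative nondecreasing affine sequences, $\psi$ is nonnegative, nondecreasing and concave. It remains so when $\psi_0$ is lowered to $0$. For $n\ge1$,
\[
n\xi_n\le\psi_n\le2n\hat\xi_n .
\]
For the lower bound use the first summand if $n\le k$ and the second if $n>k$; for the upper bound take $k=n$. Thus $\eta_n:=\psi_n-\psi_{n-1}$ is nonnegative and nonincreasing, and $\xi\le\eta_a\le2\hat\xi$. In particular $\eta\le\eta_a\to0$, and (i) follows.

The last assertion holds because (ii) passes to intersections.
\end{proof}

\section{The Arithmetic Mean at Infinity}\label{sec:3}

For $\xi\in\ell_1^*$ let $\xi_{a_\infty}=\langle\frac1n\sum_{j>n}\xi_j\rangle$. As in \cite{KW}, the am-$\infty$ operations are defined for nonzero ideals, by
\begin{align*}
\Sigma({}_{a_\infty}I)&=\{\xi\in\ell_1^*\mid\xi_{a_\infty}\in\Sigma(I)\},\\
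\Sigma(I_{a_\infty})&=\{\xi\in c_o^*\mid\xi\le\eta_{a_\infty}\text{ for some }\eta\in\Sigma(I)\cap\ell_1^*\},
\end{align*}
$I^{-\infty}:={}_{a_\infty}(I_{a_\infty})$ and $I^{o\infty}:=({}_{a_\infty}I)_{a_\infty}$. These four ideals are again nonzero. One calls $I$ am-$\infty$ closed if $I=I^{-\infty}$, and am-$\infty$ open if $I=I^{o\infty}$.

\begin{theorem}[{\cite[Theorem 3.2]{KW}}]\label{thm:suminf}
Any two nonzero ideals satisfy $(I+J)^{-\infty}=I^{-\infty}+J^{-\infty}$. Hence $I+J$ is am-$\infty$ closed whenever $I$ and $J$ are.
\end{theorem}

\begin{proof}
Again only $\subset$ needs proof. Let $\xi\in\Sigma((I+J)^{-\infty})$. As before, $\xi_{a_\infty}\le\max(\rho_{a_\infty},\eta_{a_\infty})$ with $\rho\in\Sigma(I)$ and $\eta\in\Sigma(J)$. Here $\rho$ and $\eta$ can be taken summable, because a summable $\zeta\le\rho+\eta$ satisfies $\zeta\le\min(\zeta,\rho)+\min(\zeta,\eta)$.

Let $A$ be the set of $m\ge2$ with $\sum_{j\ge m}\xi_j\le\sum_{j\ge m}\rho_j$. On the set $B$ of the remaining $m\ge2$, the same inequality holds with $\eta$ in place of $\rho$. The $s$-number sequence $\mu$ of $\diag(\xi\chi_A)$ is the subsequence of $\xi$ indexed by $A$, followed by zeros if $A$ is finite. If $m$ is the $n$th element of $A$, then $m\ge n$ and
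\[
\sum_{j\ge n}\mu_j\le\sum_{j\ge m}\xi_j\le\sum_{j\ge m}\rho_j\le\sum_{j\ge n}\rho_j .
\]
If $A$ has no $n$th element, the left side is $0$. So $\mu_{a_\infty}\le\rho_{a_\infty}$, and $\diag(\xi\chi_A)\in I^{-\infty}$. Likewise $\diag(\xi\chi_B)\in J^{-\infty}$. The sum of these two operators differs from $\diag\xi$ by an element of $F\subset I^{-\infty}$.
\end{proof}

For $\xi\in c_o^*$ with $\xi=o(\omega)$, put $\check\xi=\omega\uni\frac{\xi}{\omega}$. Then $\xi\le\check\xi\in c_o^*$ and $\check\xi=o(\omega)$.

\begin{theorem}[{\cite[Corollary 3.10 and Theorem 3.11]{KW}}]\label{thm:intinf}
If $I$ is a nonzero ideal and $\xi\in c_o^*$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\xi\in\Sigma(I^{o\infty})$.
\item[(ii)] $\xi=o(\omega)$ and $\check\xi\in\Sigma(I)$.
\item[(iii)] $\xi\le\omega\lni\frac{\zeta}{\omega}$ for some $\zeta\in\Sigma(I)$ with $\zeta=o(\omega)$.
\end{enumerate}
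Consequently, every intersection of am-$\infty$ open ideals is am-$\infty$ open.
\end{theorem}

\begin{proof}
The inequality in (iii) and the inequality $\check\xi\le\zeta$ both say that $i\xi_i\le n\zeta_n$ for $i\ge n$. So (ii) and (iii) are equivalent. If $\xi\le\eta_{a_\infty}$, then $\xi=o(\omega)$ and $\check\xi\le\eta_{a_\infty}$, because $\eta_{a_\infty}/\omega$ decreases to $0$. So (i) implies (ii).

Assume (ii), let $\phi=\uni\frac{\xi}{\omega}\in c_o^*$, and put
\[
\eta=\sum_{k\ge1}\frac{\phi_k-\phi_{k+1}}{k}\,\chi_{[1,2k]} .
\]
This sequence is nonincreasing, its sum is $2\phi_1$, and
\[
\sum_{j>n}\eta_j=\sum_{k>n/2}\Big(2-\frac nk\Big)(\phi_k-\phi_{k+1}).
\]
The coefficients $2-n/k$ lie in $[0,2]$ and are at least $1$ for $k\ge n$, so this sum lies between $\phi_n$ and $2\phi_{\lceil n/2\rceil}$. Dividing by $n$ gives $\xi\le\eta_{a_\infty}\le2D_2\check\xi\in\Sigma(I)$, which proves (i).

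The last assertion again follows from (ii).
\end{proof}

\section{Soft Ideals and Truncations}\label{sec:4}

For $\xi,\eta\in c_o^*$ write $\xi\ll\eta$ if $\xi\le\alpha\eta$ for some $\alpha\in c_o^*$. Equivalently, $\xi$ vanishes wherever $\eta$ does and $\xi/\eta\to0$, where $0/0=0$; one can then take $\alpha=\uni(\xi/\eta)$. The soft interior and the soft cover of $I$ are given by
\begin{align*}
\Sigma(\se I)&=\{\xi\in c_o^*\mid\xi\ll\eta\text{ for some }\eta\in\Sigma(I)\},\\
\Sigma(\scop I)&=\{\xi\in c_o^*\mid\alpha\xi\in\Sigma(I)\text{ for all }\alpha\in c_o^*\}.
\end{align*}
We have $\se I\subset I\subset\scop I$, and if one of these ideals is zero, so are the others.

Let $T$ be one of the four maps that send $\xi$ to
\[
\xi_a,\qquad\hat\xi,\qquad\xi_{a_\infty},\qquad\check\xi .
\]
Their domains are $c_o^*$, $c_o^*$, $\ell_1^*$ and $\Sigma(\se(\omega))$, respectively, and their values lie in $c_o^*$. In each case $n(T\xi)_n$ is either the sum of the $\xi_i$ or the supremum of the $i\xi_i$, over a set of indices that depends only on $n$. If the value $\infty$ is allowed, these formulas make sense for all nonnegative sequences, and they are monotone, positively homogeneous and countably subadditive. When $\xi$ is in the domain, the indices $i>N$ contribute arbitrarily little for large $N$. Hence, pointwise,
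\begin{equation}\label{eq:trunc}
\lim_{N\to\infty}T(\xi\chi_{[1,N]})=T\xi,\qquad\lim_{t\downarrow0}T(\min(\xi,t))=0 .
\end{equation}

\begin{lemma}\label{lem:trunc}
Let $\xi$ be in the domain of $T$.
\begin{enumerate}
\item[(i)] For each $\alpha\in c_o^*$ there is $\beta\in c_o^*$ with $\alpha\,T\xi\le T(\beta\xi)$.
\item[(ii)] If $T\xi\ll\zeta$, there is $\eta\in c_o^*$ with $\xi\ll\eta$ and $T\eta\le\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:trunc}, choose $N_n$ with $T(\xi\chi_{[1,N_n]})_n\ge\frac12(T\xi)_n$, and put $\beta=2\sup_n\alpha_n\chi_{[1,N_n]}$. This sequence is nonincreasing, and $\beta_j\le2\alpha_n$ for $j>\max(N_1,\dots,N_n)$, so $\beta\in c_o^*$. Moreover,
\[
T(\beta\xi)_n\ge2\alpha_n\,T(\xi\chi_{[1,N_n]})_n\ge\alpha_n(T\xi)_n .
\]

(ii) For each $k\ge1$ the inequality $T\xi\le2^{-k}\zeta$ fails at only finitely many indices, and $\zeta$ is positive at each of them. By \eqref{eq:trunc} there is therefore $0<t_k\le2^{-k}$ such that $T(\min(\xi,t_k))\le2^{-k}\zeta$ at all indices. Put
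\[
\eta=\sum_{k\ge1}\min(\xi,t_k).
\]
The series converges uniformly, so $\eta\in c_o^*$, and subadditivity gives $T\eta\le\zeta$. The sequences $\xi$ and $\eta$ have the same support, and $\eta_n\ge k\xi_n$ as soon as $\xi_n\le\min(t_1,\dots,t_k)$. Thus $\xi\ll\eta$.
\end{proof}

The next two statements are classical facts about series.

\begin{corollary}\label{cor:L1}
$\se\Lone=\Lone=\scop\Lone$.
\end{corollary}

\begin{proof}
If $\xi\in\ell_1^*$, then $\xi_{a_\infty}\ll\omega$. Lemma~\ref{lem:trunc}(ii) gives $\xi\ll\eta$ with $\eta_{a_\infty}\le\omega$, so that $\eta$ is summable. If $\xi\in c_o^*$ is not summable and $s_n=\sum_{j\le n}\xi_j$, then $1/s\in c_o^*$, and $\xi/s$ is not summable because $\sum_{n<j\le m}\xi_j/s_j\ge1-s_n/s_m\to1$ as $m\to\infty$.
\end{proof}

\begin{lemma}\label{lem:stolz}
Let $\xi\ll\eta$. If $\eta$ is summable, then $\xi_{a_\infty}\ll\eta_{a_\infty}$ and $\xi_a=O(\omega)$. Otherwise $\xi_a\ll\eta_a$.
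\end{lemma}

\begin{proof}
Let $\xi\le\alpha\eta$ with $\alpha\in c_o^*$. In the first case $\xi_{a_\infty}\le\alpha\eta_{a_\infty}$ and $\xi_a\le\|\xi\|_1\omega$. In the second case $\omega=o(\eta_a)$, while $\xi_a\le(\xi_1+\dots+\xi_k)\omega+\alpha_k\eta_a$ for every $k$.
\end{proof}

\section{Arithmetic Means and Soft Operations}\label{sec:5}

We now treat the two means together. Let $b$ stand for $a$ or $a_\infty$. In this section $I^-={}_b(I_b)$ and $I^o=({}_bI)_b$ denote the closure and the interior that belong to $b$. We also use the following notation:
\[
\begin{array}{c|ccc}
 & \theta & \Omega & E\xi\\ \hline
b=a & \omega & K(H) & \rule{0pt}{2.8ex}\hat\xi\\
b=a_\infty & 0 & \se(\omega) & \check\xi
\end{array}
\]
Every ideal $I_b$ is contained in $\Omega$, and Theorems~\ref{thm:int} and~\ref{thm:intinf} say that
\begin{equation}\label{eq:int}
\Sigma(I^o)=\{\xi\in\Sigma(\Omega)\mid E\xi\in\Sigma(I)\}.
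\end{equation}
The sequence $\theta$ is the mean of $\langle1,0,0,\dots\rangle$, and $\xi_b\ge\xi_1\theta$. So for $I\ne\{0\}$ we have $\theta\in\Sigma(I_b)$, and
\begin{equation}\label{eq:zero}
{}_bI\ne\{0\}\iff I^o\ne\{0\}\iff\theta\in\Sigma(I).
\end{equation}
When $b=a_\infty$, all the conditions on $\theta$ in the next two theorems hold automatically.

\begin{theorem}[{\cite[Theorems 6.1 and 6.9]{KW}}]\label{thm:comm1}
Let $I$ be an ideal, nonzero if $b=a_\infty$.
\begin{enumerate}
\item[(i)] $\scop({}_bI)\subset{}_b(\scop I)$, with equality if and only if $\theta\notin\Sigma(\scop I)\setminus\Sigma(I)$.
\item[(ii)] $\se(I_b)\subset(\se I)_b$, and equality fails exactly when $b=a$ and $\{0\}\ne I\subset\Lone$.
\item[(iii)] $\scop(I_b)\supset(\scop I)_b$.
\item[(iv)] $\se({}_bI)\supset{}_b(\se I)$, with equality if and only if $\theta\notin\Sigma(I)\setminus\Sigma(\se I)$.
\end{enumerate}
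\end{theorem}

\begin{proof}
If $I=\{0\}$, all these ideals are zero, so let $I\ne\{0\}$.

The first three inclusions all come from the inequality $\alpha\xi_b\le(\beta\xi)_b$ of Lemma~\ref{lem:trunc}(i). Here $\xi$ is taken summable if $b=a_\infty$; for (i) this is automatic by Corollary~\ref{cor:L1}. For every $\alpha\in c_o^*$ the inequality gives
\begin{align*}
\xi\in\Sigma(\scop({}_bI))&\implies\beta\xi\in\Sigma({}_bI)\implies\alpha\xi_b\in\Sigma(I),\\
\xi\in\Sigma(I)&\implies\beta\xi\in\Sigma(\se I)\implies\alpha\xi_b\in\Sigma((\se I)_b),\\
\xi\in\Sigma(\scop I)&\implies\beta\xi\in\Sigma(I)\implies\alpha\xi_b\in\Sigma(I_b).
\end{align*}
These are the inclusions in (i), (ii) and (iii). For (iv), let $\xi_b\ll\zeta\in\Sigma(I)$. Lemma~\ref{lem:trunc}(ii) gives $\xi\ll\eta$ with $\eta_b\le\zeta$, so $\eta\in\Sigma({}_bI)$. It remains to decide when equality holds.

(i) If $\theta\notin\Sigma(I)$, then by \eqref{eq:zero} the left side is zero, and the right side is zero exactly when $\theta\notin\Sigma(\scop I)$. Suppose that $\theta\in\Sigma(I)$, and let $\xi_b\in\Sigma(\scop I)$ and $\alpha\in c_o^*$. By Lemma~\ref{lem:stolz}, $(\alpha\xi)_b\ll\xi_b$ or $(\alpha\xi)_b=O(\theta)$. In both cases $(\alpha\xi)_b\in\Sigma(I)$, so $\xi\in\Sigma(\scop({}_bI))$.

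(ii) In the exceptional case $I_a=(\se I)_a=(\omega)\ne\se(\omega)$. Otherwise let $\xi\ll\eta\in\Sigma(I)$, with $\xi$ summable if $b=a_\infty$. If $b=a$, we make $\eta$ nonsummable by adding an element of $\Sigma(I)$. If $b=a_\infty$, Corollary~\ref{cor:L1} gives $\xi\ll\eta'\in\ell_1^*$, and we make $\eta$ summable by passing to $\min(\eta,\eta')$. Now $\xi_b\ll\eta_b$ by Lemma~\ref{lem:stolz}, so $\xi_b\in\Sigma(\se(I_b))$.

(iv) If $\theta\notin\Sigma(\se I)$, then by \eqref{eq:zero} the right side is zero, and the left side is zero exactly when $\theta\notin\Sigma(I)$. Suppose that $\theta\in\Sigma(\se I)$, and let $\xi\ll\eta\in\Sigma({}_bI)$. By Lemma~\ref{lem:stolz}, $\xi_b\ll\eta_b$ or $\xi_b=O(\theta)$. In both cases $\xi_b\in\Sigma(\se I)$.
\end{proof}

\begin{theorem}[{\cite[Theorems 6.4 and 6.10]{KW}}]\label{thm:comm2}
Let $I$ be an ideal, nonzero if $b=a_\infty$.
\begin{enumerate}
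\item[(i)] $\scop(I^-)\supset(\scop I)^-$.
\item[(ii)] $\se(I^-)=(\se I)^-$.
\item[(iii)] $\Omega\cap\scop(I^o)\subset(\scop I)^o$, with equality if and only if $\theta\notin\Sigma(\scop I)\setminus\Sigma(I)$.
\item[(iv)] $\se(I^o)\supset(\se I)^o$, with equality if and only if $\theta\notin\Sigma(I)\setminus\Sigma(\se I)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Again we may assume that $I\ne\{0\}$.

(i) Since $\theta\in\Sigma(I_b)$, Theorem~\ref{thm:comm1}(i) and (iii) give
\[
\scop(I^-)={}_b(\scop(I_b))\supset(\scop I)^-.
\]

(ii) If $b=a$ and $I\subset\Lone$, then $I^-=(\se I)^-={}_a(\omega)=\Lone$, and Corollary~\ref{cor:L1} applies. Otherwise $\se(I_b)=(\se I)_b$ by Theorem~\ref{thm:comm1}(ii), and the characteristic set of this ideal contains $\theta$. Theorem~\ref{thm:comm1}(iv) then gives $\se(I^-)={}_b(\se(I_b))=(\se I)^-$.

(iii) Let $\xi\in\Sigma(\Omega\cap\scop(I^o))$ and $\alpha\in c_o^*$. By Lemma~\ref{lem:trunc}(i) and \eqref{eq:int}, $\alpha E\xi\le E(\beta\xi)\in\Sigma(I)$. So $E\xi\in\Sigma(\scop I)$, that is, $\xi\in\Sigma((\scop I)^o)$. If the condition on $\theta$ holds, Theorem~\ref{thm:comm1}(i) and (iii) give
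\[
(\scop I)^o=(\scop({}_bI))_b\subset\Omega\cap\scop(I^o).
\]
If it fails, then $I^o=\{0\}\ne(\scop I)^o$ by \eqref{eq:zero}.

(iv) For $b=a_\infty$, equality follows from Theorem~\ref{thm:comm1}(ii) and (iv). Let $b=a$ and $\xi\in\Sigma((\se I)^o)$. By \eqref{eq:int}, $E\xi\ll\zeta$ for some $\zeta\in\Sigma(I)$. Lemma~\ref{lem:trunc}(ii) gives $\xi\ll\eta$ with $E\eta\le\zeta$, so $\eta\in\Sigma(I^o)$ and $\xi\in\Sigma(\se(I^o))$. If the condition on $\theta$ holds, Theorem~\ref{thm:comm1}(ii) and (iv) give
\[
\se(I^o)\subset(\se({}_aI))_a=(\se I)^o.
\]
If it fails, then $(\se I)^o=\{0\}\ne I^o$ by \eqref{eq:zero}.
\end{proof}

\begin{remark}
For $b=a$ the intersection with $\Omega$ in Theorem~\ref{thm:comm2}(iii) has no effect, and the statement is \cite[Theorem 6.4(iii), (iii$'$)]{KW}. For $b=a_\infty$ it reads
\[
(\scop I)^{o\infty}=\se(\omega)\cap\scop(I^{o\infty}).
\]
Thus $(\scop I)^{o\infty}\subset\scop(I^{o\infty})$, with equality exactly when $\scop(I^{o\infty})\subset\se(\omega)$. This is \cite[Theorem 6.10(iii), (iii$'$)]{KW}.
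\end{remark}

\end{document}
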